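\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\piv}{\text{ is pivotal}}

\begin{document}

\title{\bf Sharp phase transition in random-cluster\\ divide and colour models in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour the clusters of a random-cluster configuration on $\Z^d$ independently, black with probability $r$ and white otherwise. We prove that for every $d\ge2$, $q\ge1$ and $p<p_c(q)$ the phase transition in $r$ is sharp: black clusters have exponential tails below $r_c$, and the percolation function grows at least linearly above $r_c$. It follows that $r_c+r_c^*=1$ on the square lattice and that $r_c=1/2$ on the triangular lattice. This settles, for all $q\ge1$, a conjecture of B\'alint, Camia and Meester. For $d\ge3$, sharpness appears to be new even when $q=1$. The proof combines the OSSS inequality with a comparison between pivotal sets and pivotal clusters.
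\end{abstract}

\section{Introduction}

\subsection{Definition of the model and main results}

The \emph{divide and colour (DaC) model} of H\"aggstr\"om \cite{DaC} is a dependent site percolation model obtained by colouring the clusters of a bond model. B\'alint, Camia and Meester \cite{BCM} proved that its phase transition is sharp when the bond model is subcritical Bernoulli percolation in the plane. We remove the assumption of planarity, and replace Bernoulli percolation by any subcritical random-cluster measure with $q\ge1$.

We use two graphs $G\subset G'$ with vertex set $\Z^d$, $d\ge2$. The bonds live on $G$, and colour connections are made in $G'$. There are three settings.
\begin{itemize}
\item[(A)] $G=G'$ is the nearest-neighbour lattice.
\item[(B)] $G$ is the nearest-neighbour lattice, and $G'$ joins vertices at $\ell^\infty$-distance one. Paths and clusters in this $G'$ are called $*$-paths and $*$-clusters.
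\item[(C)] $G=G'$ is the triangular lattice $\mathbb T$, realised as $\Z^2$ with edges in the directions $\pm e_1,\pm e_2,\pm(e_1+e_2)$.
\end{itemize}
The random-cluster measure on a finite graph gives to a bond configuration a weight $p^{\#\text{open}}(1-p)^{\#\text{closed}}q^{\#\text{clusters}}$; see \cite{GrRC} for its basic properties. Throughout, we fix $q\ge1$ and $0<p<p_c(q)$, where $p_c(q)$ is the critical value on $G$, and we write $\nu$ for the infinite-volume measure. Its open components are called \emph{$p$-clusters}. Each $p$-cluster is coloured black with probability $r$ and white otherwise, independently of the others. The joint law of bonds and colours is $\Pp_r$.

Let $\mathcal K$ be the component of the origin in the subgraph of $G'$ induced by the black vertices; it is empty if the origin is white. Put
\[
\Theta(r)=\Pp_r(|\mathcal K|=\infty),\qquad r_c=\sup\{r:\Theta(r)=0\},
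\]
and let $\theta_n(r)$ be the probability that $\mathcal K$ reaches $\ell^\infty$-distance $n$ from the origin.

\begin{Theorem}[Sharpness]\label{main}
Let $d\ge2$, $q\ge1$ and $0<p<p_c(q)$. In each of the settings (A)--(C) we have $0<r_c<1$, and the following hold.
\begin{enumerate}
\item[(a)] For every $r<r_c$ there is $c(r)>0$ such that $\Pp_r(|\mathcal K|\ge n)\le e^{-c(r)n}$ for all $n\ge1$.
\item[(b)] There is $c>0$ such that $\Theta(r)\ge c(r-r_c)$ for all $r\ge r_c$.
\item[(c)] There is $c>0$ such that $\theta_n(r_c)\ge cn^{1-d}$ for all $n\ge1$.
\end{enumerate}
\end{Theorem}

On the square lattice, $r_c$ refers to setting (A), and we write $r_c^*$ for the critical value in setting (B).

\begin{Theorem}[Duality]\label{duality}
On the square lattice, $r_c+r_c^*=1$ for all $q\ge1$ and $0<p<p_c(q)$.
\end{Theorem}

\begin{Theorem}[Critical point]\label{tri}
On the triangular lattice, $r_c=1/2$ for all $q\ge1$ and $0<p<p_c(q)$.
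\end{Theorem}

In the next statement, $*$-clusters on $\mathbb T$ are ordinary clusters.

\begin{Corollary}[Phase diagram]\label{phase}
On the square and triangular lattices, for the same $p$ and $q$, the function $\Theta$ is continuous on $[0,1]$, and:
\begin{enumerate}
\item for $r<r_c$, the sizes of black clusters have exponential tails, and there is a.s.\ a unique infinite white $*$-cluster;
\item for $r=r_c$, black clusters and white $*$-clusters are a.s.\ finite, and those of the origin have infinite mean size;
\item for $r>r_c$, the sizes of white $*$-clusters have exponential tails, and there is a.s.\ a unique infinite black cluster.
\end{enumerate}
\end{Corollary}

\subsection{Earlier work and other models}

For $q=1$, Theorems \ref{duality} and \ref{tri}, Corollary \ref{phase} and the planar case of Theorem \ref{main}(a) are due to B\'alint, Camia and Meester \cite{BCM}. Their Conjecture 1.7 predicts the same statements for all $q>0$ and $p<p_c(q)$. They later treated $q=2$ on $\mathbb T$ \cite{BCM2}, using results of Higuchi on the Ising model. Graham and Grimmett \cite{GG} proved a sharp-threshold theorem for planar box crossings in a coloured random-cluster model, and B\'alint, Beffara and Tassion \cite{BBT} studied the dependence of $r_c$ on $p$. K\"ohler-Schindler and Lehmkuehler \cite[Section 1.2]{KL} remark that they see no major obstacle to extending the planar theory to $q\ge1$, but do not carry this out.

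We know of no earlier proof of sharpness for the DaC model with $d\ge3$ and $p>0$. The theorem of Duminil-Copin, Raoufi and Tassion for monotonic measures \cite{DRT} does not apply directly, because black connections are not monotone in the bonds. The recent work \cite{HM} concerns dependence of finite range.

For integer $q$ and $r=k/q$, the black set has the law of the set of vertices at which a high-temperature Potts model takes one of $k$ given values. By Corollary \ref{phase}, on $\mathbb T$ this set is subcritical, critical or supercritical according as $k<q/2$, $k=q/2$ or $k>q/2$.

Two questions are not answered here. Our argument uses positive association, so the case $q<1$ of the conjecture is not covered. We also do not decide whether $\Theta(r_c)=0$ when $d\ge3$.

\subsection{Strategy of the proof of Theorem \ref{main}}

We follow the OSSS approach to sharpness \cite{DRT}. The inequality involves the influences of all the variables that generate the model, whereas $\theta_n'$ only counts pivotal $p$-clusters, each of them once, whatever its size. The task is to compare the two quantities up to a constant.

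We generate the model from independent variables in such a way that changing one variable alters the colours only in a set $U$ whose \emph{volume} has an exponential tail. This construction is a block version of coupling from the past \cite{PW}. For the random-cluster model, that method was developed by Harel and Spinka \cite{HS}, and combined with space-time coarse graining by Ott \cite{Ott}. The OSSS inequality is applied to space-time variables also in \cite{AABT}.

Next we show that, near the threshold, a pivotal set $U$ can be turned into a single pivotal $p$-cluster at a cost $e^{-o(|U|+\operatorname{diam}U)}$. We first break the connection through $U$, and then restore it except at one $p$-cluster. Comparisons of this kind, inside a hypothetical intermediate phase, were introduced for Boolean percolation in \cite{DRTbool} and for the Gaussian free field in \cite{DGRS}.

The observation that keeps our proof short concerns the first of these two operations. We may assume that $\theta_M$ is small for some fixed $M$. The FKG inequality then disconnects all of $U$ from distance $M$ at a cost of about $(1-\theta_M)^{|U|}$, and the tail of $|U|$ pays for this. No supercritical renormalisation is needed.

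\subsection{Outline of the paper}

Section \ref{prelim} fixes notation and lists the tools. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{rest} deals with the square lattice and Section \ref{triang} with the triangular lattice.

\section{Preliminaries}\label{prelim}

\subsection{Basic definitions and notation}

We write $\|\cdot\|$ for the $\ell^\infty$-norm, $B_n(x)$ for the box $\{y:\|y-x\|\le n\}$ and $\partial B_n(x)$ for $\{y:\|y-x\|=n\}$, omitting $x$ when $x=0$. The set of points within $\ell^\infty$-distance $t$ of a set $S$ is $S^{[t]}$, and diameters are measured in this norm. An \emph{edge of $S$} is an edge of $G$ with both endpoints in $S$.

Open paths use $G$ and black paths use $G'$. We write $S\lra S'$ if a black path meets both $S$ and $S'$. Thus $\theta_n=\Pp_r(0\lra\partial B_n)$ for $n\geq1$. We set $\theta_0=1$ and $S_n=\sum_{k<n}\theta_k$. Constants $c,K,K',\ldots$ are positive and do not depend on $n$.

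The $p$-cluster of $x$ is $C_x$. To realise the colouring, we take independent Bernoulli($r$) variables $\xi_x$, and give each $p$-cluster the colour $\xi_x$ of its lexicographically first vertex.

The words ``increasing'' and ``decreasing'' refer to the colours, with black above white. A set $U$ is \emph{pivotal} for an increasing event if the event holds when $U$ is recoloured black and fails when $U$ is recoloured white. This depends only on the colours outside $U$, and any set containing a pivotal set is pivotal.

For vectors, $|\cdot|$ is the Euclidean norm in which the edges of $G$ have length one; on $\mathbb T$ it is given by $|x|^2=x_1^2-x_1x_2+x_2^2$. We have $\|x\|/2\le|x|\le d\|x\|$. Let $\Gamma$ be the group of signed coordinate permutations in settings (A) and (B), and the group of rotations by multiples of $\pi/3$ in setting (C). It preserves $G$, $G'$ and $|\cdot|$. The following facts are elementary.
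\begin{itemize}
\item[(G1)] For all $u,v$ there is $g\in\Gamma$ with $\langle gv,u\rangle\ge|u||v|/d$.
\item[(G2)] Every vertex $u\ne y$ has a $G$-neighbour $u'$ with $|u'-y|\le|u-y|-1/(2d)$.
\end{itemize}

An \emph{exploration} inspects edges one at a time, each choice depending on what has been seen. It may also inspect the colour of a $p$-cluster, once all the edges touching that cluster have been inspected. Let $h$ be a finite outcome of an exploration, and let $\Pp_r^h$ be the law conditioned on it. Under $\Pp_r^h$ the bonds have law $\nu$ conditioned on the inspected edges, and the uninspected colours are assigned as usual. We say that $h$ \emph{avoids} $S$ if no edge of $S$, and no colour of a vertex of $S$, has been inspected.

\subsection{Preliminary results}

\begin{Theorem}[\cite{DRT}]\label{decay}
There is $\psi>0$ such that, for all $n\geq1$, under the wired random-cluster measure on $B_n$ an open path joins $0$ to $\partial B_n$ with probability at most $e^{-\psi n}$.
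\end{Theorem}

\begin{Lemma}\label{couple}
Let $Q$ be a box and let $S^{[R]}\subset Q$, with $R\geq1$. Consider two random-cluster measures on the same set of edges of $Q$, with arbitrary boundary conditions on $\partial Q$. They can be coupled so that, with probability at least $1-|S|e^{-\psi R}$, the $p$-clusters meeting $S$ avoid $\partial Q$ and are the same subgraphs in both samples.
\end{Lemma}

\begin{proof}
Couple both measures monotonically below a wired sample, revealing first the edges that touch the cluster of $\partial Q$ in the wired sample. The remaining edges then have free boundary conditions in all three samples, and we sample them identically. By Theorem \ref{decay} and monotonicity, the cluster of $\partial Q$ meets $S$ with probability at most $|S|e^{-\psi R}$.
\end{proof}

In particular, $p$-clusters are finite and $\Pp_r$ is ergodic under translations. Let $\Pp_r^\Lambda$ be the model built from the free measure $\nu_\Lambda$ on a box $\Lambda$, with all other edges closed. As $\Lambda\uparrow\Z^d$, the $\Pp^\Lambda_r$-law of the coloured $p$-clusters meeting a given finite set converges in total variation to their $\Pp_r$-law.

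\begin{Theorem}[\cite{KW}]\label{KW}
On a finite graph, for $q\ge1$ and $p,r\in[0,1]$, increasing events of the colouring are positively correlated.
\end{Theorem}

\begin{Lemma}\label{cond}
Let $h$ be a finite outcome of an exploration, possibly empty.
\begin{enumerate}
\item[(i)] The FKG inequality holds for the colours under $\Pp_r^h$.
\item[(ii)] If $h$ avoids $B_{m+R}(x)$ and $E$ depends only on the colours in $B_m(x)$, then $|\Pp_r^h(E)-\Pp_r(E)|\le|B_m|e^{-\psi R}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In finite volume, delete the inspected closed edges and contract the inspected open ones. The conditional law is the DaC model on the resulting graph, except that some isolated vertices have fixed colours. Theorem \ref{KW} applies, and (i) follows by letting $\Lambda\uparrow\Z^d$. For (ii), apply Lemma \ref{couple} with $Q=B_{m+R}(x)$ and colour identical $p$-clusters identically.
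\end{proof}

Conditioning on the bonds gives Russo's formula, as in \cite{BCM}. If $A$ is increasing and depends on finitely many colours, then
\begin{equation}\label{russo}
\frac{d}{dr}\Pp_r(A)=\mathbb E_r[\text{number of $p$-clusters pivotal for }A].
\end{equation}

\begin{Theorem}[\cite{OSSS}; see \cite{DRTvor} for this form]\label{osss}
Let $f$ be a $\{0,1\}$-valued function of countably many independent variables $X_i$. Suppose that an algorithm determines $f$ by querying the variables one at a time, and stops a.s. Then
\[
\operatorname{Var}f\le\sum_i\Pp(X_i\text{ is queried})\,\Pp(\text{resampling $X_i$ changes }f).
\]
\end{Theorem}

\begin{Lemma}[{\cite[Lemma 3.1]{DRT}}]\label{ode}
Let $(f_n)_{n\geq0}$ be a convergent, uniformly bounded sequence of nonnegative, nondecreasing, differentiable functions on $[a,b]$, with $f_n'\ge nf_n/\sum_{k<n}f_k$ for all $n\ge1$. Then there is $r_1\in[a,b]$ such that $f_n(r)$ decays exponentially in $n$ for $r<r_1$, and $\lim_nf_n(r)\ge r-r_1$ for $r>r_1$.
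\end{Lemma}

The last tool is a standard finite size criterion.

\begin{Lemma}\label{fsc}
There are $\eps_0\in(0,1)$ and $N_0$ such that, if
\begin{equation}\label{crit}
\Pp_r(B_N\lra\partial B_{3N})<\eps_0\quad\text{for some }N\ge N_0,
\end{equation}
then the bound in Theorem \ref{main}(a) holds at $r$. Moreover, $r_c<1$.
\end{Lemma}

\begin{proof}
Let $E$ depend on the colours in $B_{3N}$. Let $\hat E$ be the union of $E$ and the event that an open path joins $B_{3N}$ to $\partial B_{4N}$. Then $\hat E$ is determined by the edges and the variables $\xi_x$ of $B_{4N}$. By Lemma \ref{couple}, its conditional probability given all other edges and variables is at most
\[
\lambda=\Pp_r(E)+|B_{3N}|e^{-\psi N}.
\]
Let $S\subset\Z^d$ be finite. Keeping only the largest residue class of $S$ modulo $9$, we see that the translates of $E$ by $Na$, $a\in S$, all occur with probability at most $\lambda^{|S|/9^d}$.

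Take $E=\{B_N\lra\partial B_{3N}\}$, and suppose that $|\mathcal K|\ge n>|B_{3N}|$. The points $a$ for which $B_N(Na)$ meets $\mathcal K$ form a $*$-connected set containing $0$, of size at least $n/|B_N|$, and the translate of $E$ occurs at each of them. The number of $*$-connected sets of given size containing $0$ is at most exponential in that size. So $|\mathcal K|$ has an exponential tail if $\lambda$ is small enough. Small values of $n$ are covered by the bound $\Pp_r(|\mathcal K|\geq1)=r<1$.

For the last claim, let $E$ be the event that $B_N$ contains a white vertex. Choose $N$ large and then $r<1$ close to $1$, so that $\lambda$ is small. Peierls' argument in a coordinate plane gives $\Theta(r)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The probability in (\ref{crit}) is continuous and nondecreasing in $r$. Hence (\ref{crit}) holds exactly on an interval $[0,\tilde r)$, and $0<\tilde r\le r_c<1$. For $r\ge\tilde r$ and $N\ge N_0$, a union bound gives $\theta_{2N}(r)\ge\eps_0/|\partial B_N|$. Therefore
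\begin{equation}\label{poly}
\theta_n(r)\ge cn^{1-d}\qquad\text{for all }r\ge\tilde r,\ n\ge1.
\end{equation}
The theorem will follow from a differential inequality.

\begin{Proposition}\label{diff}
Suppose that $\Theta(\tilde r)=0$. There are $c,\delta>0$ such that
\begin{equation}\label{diffineq}
\theta_n'(r)\ge c\,\frac{n}{S_n(r)}\,\theta_n(r)\qquad\text{for all }r\in[\tilde r,\tilde r+\delta],\ n\ge1.
\end{equation}
\end{Proposition}

Assume this for the moment. We claim that $\Theta(r)\ge c(r-\tilde r)$ for all $r\ge\tilde r$. This is trivial if $\Theta(\tilde r)>0$. Otherwise, apply Lemma \ref{ode} to $f_n=\theta_n/c$ on $[\tilde r,\tilde r+\delta]$. By (\ref{poly}) we must have $r_1=\tilde r$. This proves the claim on that interval, and then on $[\tilde r,1]$ with a smaller constant. Thus $\tilde r=r_c$ and (b) holds, while (a) is Lemma \ref{fsc} and (c) is (\ref{poly}).

The proof of Proposition \ref{diff} has three parts. From now on, pivotality refers to the event $A=\{Z_1\lra Z_2\}$, where $Z_1=\{0\}$ and $Z_2=\partial B_n$. We put
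\[
\pi(z)=\Pp_r(C_z\piv),\qquad J=\sum_{z\in\Z^d}\pi(z).
\]
Note that $J<\infty$, since $\pi(z)\le\nu(C_z\cap B_n\ne\emptyset)$.

\subsection*{Part 1. From pivotal sets to pivotal $p$-clusters}

We first show that, for $r\ge\tilde r$, crossing an unexplored ball has subexponential cost.

\begin{Lemma}\label{ball}
For every $\eps>0$ there is $c>0$ with the following property. Let $r\ge\tilde r$, let $y\ne z$, and let $h$ avoid the open ball $\{u:|u-y|<|z-y|\}$. Then
\[
\Pp_r^h(y\lra\text{a neighbour of }z)\ge ce^{-\eps|z-y|}.
\]
\end{Lemma}

\begin{proof}
Put $\rho=|z-y|$, and let $\ell$ be a large integer. By (\ref{poly}), there is $v\in\partial B_\ell$ that is joined to $0$ by a black path in $B_\ell$ with probability at least $c\ell^{2-2d}$. For $g\in\Gamma$ we have $gB_\ell\subset B_{2d\ell}$. If $|u-y|<\rho-3d^2\ell$, then $h$ avoids $B_{3d\ell}(u)$. So by symmetry and Lemma \ref{cond}(ii), for $\ell$ large,
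\begin{equation}\label{jump}
\Pp_r^h(u\lra u+gv)\ge\ell^{-2d}\qquad\text{for all such $u$ and all }g\in\Gamma.
\end{equation}

We travel from $z$ to $y$ as follows. Suppose the current vertex $u$ satisfies $d^2\ell\le|u-y|<\rho-3d^2\ell$. Then we jump to $u+gv$, where $g$ is chosen by (G1) so that $\langle gv,y-u\rangle\ge|v||y-u|/d$. Since $\ell/2\le|v|\le d\ell$,
\[
|u+gv-y|^2\le|u-y|^2-|v||u-y|/d,
\]
so the jump reduces the distance to $y$ by at least $\ell/(4d)$. From any other vertex we make one step as in (G2). Altogether there are at most $4d\rho/\ell$ jumps and at most $10d^3\ell$ steps, and the first move is a step.

Require that each step ends at a black vertex, and that the two ends of each jump are joined by a black path. Every vertex of the open ball is black with probability $r$. By (\ref{jump}) and Lemma \ref{cond}(i), all the requirements are met with probability at least $\tilde r^{\,10d^3\ell}\,\ell^{-8d^2\rho/\ell}$. It remains to choose $\ell$ with $8d^2\log\ell\le\eps\ell$.
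\end{proof}

For $j=1,2$, let $T_j$ be the set of vertices $x$ such that $x\lra Z_j$ after $C_x$ is recoloured black.

\begin{Lemma}\label{bridge}
For every $\eps>0$ there is $K$ such that, for all $r\ge\tilde r$, $n\geq1$ and $x,y\in\Z^d$,
\[
\Pp_r(A^c,\ x\in T_1,\ y\in T_2)\le Ke^{\eps|x-y|}\sum_{z:\,|z-y|\le|x-y|}\pi(z).
\]
\end{Lemma}

\begin{proof}
The set $T_1$ consists of $C_0$ and all $p$-clusters that meet $\mathcal K$ or are $G'$-adjacent to it. Explore it one $p$-cluster at a time, starting with $C_0$. On $A^c$ the exploration ends, and its outcome $h$ avoids $\Z^d\setminus T_1$. Fix an outcome $h$ for which $A^c$ holds and $x\in T_1$. Let $z$ be a point of $T_1$ nearest to $y$ in the norm $|\cdot|$. Then $|z-y|\le|x-y|$, and it suffices to prove that
\begin{equation}\label{br}
\Pp_r^h(C_z\piv)\ge ce^{-\eps|x-y|}\,\Pp_r^h(y\in T_2).
\end{equation}

If $z=y$ and $y\in T_2$, then recolouring $C_z$ black produces $A$. So $C_z$ is pivotal, and (\ref{br}) holds.

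If $z\ne y$, the colour of $C_y$ has not been inspected, and hence $\Pp_r^h(y\lra Z_2)=r\,\Pp_r^h(y\in T_2)$. Suppose that $y\lra Z_2$ and that $y$ is joined by a black path to a neighbour of $z$. Since $z\in T_1$, recolouring $C_z$ black produces $A$, so $C_z$ is pivotal. Both events are increasing, and (\ref{br}) follows from Lemmas \ref{cond}(i) and \ref{ball}.
\end{proof}

For a finite nonempty set $U$, write $s(U)=|U|+\operatorname{diam}U$.

\begin{Lemma}\label{surgery}
Suppose that $\Theta(\tilde r)=0$, and let $\eps\in(0,1]$. There are $\delta>0$, $M$ and $K$ such that, for all $r\in[\tilde r,\tilde r+\delta]$, we have $\theta_M(r)\le1/8$ and
\[
\Pp_r(U\piv)\le Ke^{\eps s(U)}\sum_{z\in U^{[Ks(U)]}}\pi(z)
\]
for all $n\ge2M$ and all finite nonempty $U$.
\end{Lemma}

\begin{proof}
Choose $M$ with $\theta_M(\tilde r)<\eps/8$, and then $\delta$ with $\theta_M(\tilde r+\delta)\le\eps/8$. Choose $R$ with $|B_M|e^{-\psi R}\le\eps/8$, and put $V=U^{[M+R]}$.

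We run an exploration in two stages, $j=1,2$. In stage $j$, repeatedly select a vertex $x\in B_n$ whose $p$-cluster has not yet been treated in this stage, and which lies in $Z_j$ or is $G'$-adjacent to a black $p$-cluster treated in this stage. Explore $C_x$ from $x$, inspecting only edges incident to vertices already found in it. As soon as a vertex of $V$ is found, which may be $x$ itself, stop the stage and declare it \emph{successful}. If $C_x$ is completed without this happening, inspect its colour and regard it as treated. The stage fails if there is no vertex left to select.

The outcome $h$ of the two stages avoids $V$. If stage $j$ is successful, the vertex of $V$ that it finds belongs to $T_j$, whatever the uninspected edges and colours are.

If $U$ is pivotal, both stages are successful. Indeed, there is then a path in $B_n$ from $Z_1$ to $Z_2$ that meets $U$ and is black outside $U$. If stage $j$ failed, induction along this path, starting from $Z_j$, would show that all its vertices lie in treated $p$-clusters. This is impossible, because treated $p$-clusters are disjoint from $V$.

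Now consider the decreasing events
\begin{align*}
F_1&=\{\text{no black path avoiding $U$ joins $Z_1$ to }Z_2\},\\
F_2&=\bigcap_{y\in U}\{y\not\lra\partial B_M(y)\}.
\end{align*}
If $U$ is pivotal, then $F_1$ occurs. Since $n\ge2M$, we have $F_1\cap F_2\subset A^c$. By Lemma \ref{cond}(ii), each event in the intersection defining $F_2$ has $\Pp_r^h$-probability at least $1-\eps/4\ge e^{-\eps/2}$. Lemma \ref{cond}(i) therefore gives
\[
\Pp_r^h(A^c)\ge e^{-\eps|U|/2}\,\Pp_r^h(F_1).
\]
Summing over the outcomes in which both stages are successful, we obtain
\[
\Pp_r(U\piv)\le e^{\eps|U|/2}\sum_{x,y\in V}\Pp_r(A^c,\ x\in T_1,\ y\in T_2).
\]
In this sum $|x-y|\le d(\operatorname{diam}U+2M+2R)$, and the number of terms is at most $|B_{M+R}|^2|U|^2\le K'e^{\eps|U|/2}$. Lemma \ref{bridge}, with $\eps/d$ in place of $\eps$, completes the proof.
\end{proof}

\subsection*{Part 2. Generating the model from independent variables}

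We work in a large box $\Lambda$, keeping all edges outside it closed. No constant in this part depends on $\Lambda$ or on $r$. Let $L$ be a large even integer. For $a\in\Z^d$, define the \emph{cell} $\Delta_a=(La+[-L/2,L/2)^d)\cap\Z^d$ and the box $Q_a=B_L(La)$. Let $\mathcal E_a$ be the set of edges of $Q_a\cap\Lambda$. The cells partition $\Z^d$, and $Q_a$ is covered by the cells $\Delta_b$ with $\|b-a\|\le1$.

The elements of $I=\Z^d\times\{0,1,2,\ldots\}$ are called \emph{sites}, and $I$ carries the $\ell^\infty$-metric. To each site $(a,k)$ we attach, independently, a variable $X_{(a,k)}$ consisting of one uniform number in $[0,1]$ for each edge of $\mathcal E_a$. For $k=0$ we also include in it the variables $\xi_x$, $x\in\Delta_a$.

The \emph{update} $(a,k)$ resamples $\mathcal E_a$ according to $\nu_\Lambda$ conditioned on the other edges. It treats the edges in a fixed order, and opens an edge if its uniform number is at most its conditional probability of being open. The update is monotone. It depends on the previous configuration only through the connections between vertices of $Q_a$ made outside $\mathcal E_a$.

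\emph{Round} $k$ consists of the updates $(a,k)$ in lexicographic order of $a$; only finitely many are nontrivial. We perform the rounds in the order $\ldots,2,1,0$. With positive probability a round closes all edges, whatever its input. So this chain is a.s.\ well defined, and has law $\nu_\Lambda$ at all times. Colouring its final configuration by means of $\xi$ gives a sample of $\Pp_r^\Lambda$. The \emph{moments} of a round are its beginning and the ends of its updates.

For each site $(a,k)$ we define two auxiliary chains $\eta^+$ and $\eta^-$. They start at the beginning of round $k+1$, with all edges of $\Lambda$ open and closed, respectively. They perform the updates of $\mathcal E_{a'}$ with $\|a'-a\|\le3$ as above. Every other update is replaced by opening (for $\eta^+$) or closing (for $\eta^-$) all of $\mathcal E_{a'}$. The true chain always lies between $\eta^-$ and $\eta^+$.

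Call $(a,k)$ \emph{good} if, at every moment of round $k$, the chains $\eta^\pm$ agree on $\mathcal E_a$ and have no open path from $\Delta_a$ to $\partial Q_a$. Otherwise call it \emph{bad}. Whether a site $i$ is good depends only on the variables in $\{i\}^{[3]}$. If $i=(a,k)$ is good, these variables also determine the true chain on $\mathcal E_a$ throughout round $k$.

\begin{Lemma}\label{bad}
Each site is bad with probability at most $KL^de^{-\psi L/2}$, where $K$ depends only on $d$.
\end{Lemma}

\begin{proof}
Consider the site $(a,k)$, and let $\|b-a\|\le1$. Let $\nu_b^+$ and $\nu_b^-$ be the laws on $\mathcal E_b$ obtained by conditioning $\nu_\Lambda$ on all other edges being open and closed, respectively. We claim that, from the update $(b,k+1)$ onwards, the law of $\eta^+$ on $\mathcal E_b$ is dominated by $\nu_b^+$.

This is clear just after that update. Consider a later update of a set $\mathcal E_{a'}$ that meets $\mathcal E_b$. Then $\|a'-a\|\le3$, so it is a genuine update. Given the old configuration and the new states on $\mathcal E_{a'}\setminus\mathcal E_b$, the new states on $\mathcal E_{a'}\cap\mathcal E_b$ follow $\nu_\Lambda$ conditioned on all other edges. Opening all edges outside $\mathcal E_b$ can only increase this law. Thus the result on $\mathcal E_b$ is dominated by that of resampling $\mathcal E_{a'}\cap\mathcal E_b$ according to the conditional law under $\nu_b^+$. The latter operation is monotone and preserves $\nu_b^+$, which proves the claim. In the same way, the law of $\eta^-$ on $\mathcal E_b$ dominates $\nu_b^-$.

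Every $e\in\mathcal E_a$ has an endpoint $v$ in some $\Delta_b$ with $\|b-a\|\le1$, and $B_{L/2}(v)\subset Q_b$. By the claim and Lemma \ref{couple}, at each moment of round $k$,
\[
\Pp(\eta^+(e)\ne\eta^-(e))\le\nu_b^+(e\text{ open})-\nu_b^-(e\text{ open})\le e^{-\psi L/2}.
\]
The claim with $b=a$ also shows that, at each moment, $\eta^+$ joins $\Delta_a$ to $\partial Q_a$ with probability at most $L^de^{-\psi L/2}$. At most $5^d$ updates in a round affect $\mathcal E_a$, so a union bound finishes the proof.
\end{proof}

An \emph{animal} is a finite subset of $I$ that is connected by steps of length at most $8$. There are at most $\alpha^m$ animals of size $m$ containing a given site, for some $\alpha=\alpha(d)$. Put $\gamma=e^{-3}/\alpha$. Distinct sites that are congruent modulo $7$ are good or bad independently. By Lemma \ref{bad}, we may therefore \emph{fix $L$} so large that any $m$ given sites are all bad with probability at most $\gamma^m$. Note that
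\begin{equation}\label{animals}
\sum_{w\ni i,\ |w|=m}\gamma^{m-1}\le\gamma^{-1}e^{-3m},
\end{equation}
where $w$, here and below, ranges over animals.

To a site $i$ we associate two random sets.
\begin{itemize}
\item $W_i$ consists of $i$ and the bad sites that can be reached from $i$ through bad sites by steps of length at most $8$. By (\ref{animals}) it is a.s.\ finite.
\item $D_i$ consists of the last terms of all sequences that start at $i$, make steps of length at most $2$, and whose other terms are all bad.
\end{itemize}
Thus $i\in D_i\subset W_i^{[2]}$, and $D_i$ contains every site within distance $2$ of one of its bad sites. The set $D_i$ can be found by querying only the variables in $D_i^{[3]}$.

\begin{Lemma}\label{local}
Let $D=D_{(a,0)}$. The variables in $D^{[3]}$ determine the final $p$-clusters that meet $\Delta_a$, together with their colours. These $p$-clusters lie in the union of the boxes $Q_b$ with $(b,0)\in D$.
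\end{Lemma}

\begin{proof}
Consider two inputs that agree on $D^{[3]}$. Each site of $D$ has the same status in both. We show, by induction in time, that for every $(b,k)\in D$ the two chains agree on $\mathcal E_b$ at all moments of round $k$. This holds for good sites by definition. If $(b,k)\in D$ is bad, then $(b,k+1)\in D$. So the earliest round met by $D$ contains only good sites of $D$, and the assertion passes from the end of one round to the beginning of the next.

Suppose that the assertion holds at some moment of round $k$. We claim that at this moment:
\begin{itemize}
\item[$(\star)$] if $v\in\Delta_b$ and $(b,k)\in D$, then $C_v$ is the same subgraph in both chains, and lies in the union of the $Q_{b'}$ with $(b',k)\in D$.
\end{itemize}
Consider $C_v$ in the first chain. If it meets a cell $\Delta_{b'}$ with $(b',k)$ good, follow an open path from $v$ to the first such cell. The earlier cells are bad, so $(b',k)\in D$. By goodness, $C_v$ then lies in $Q_{b'}\setminus\partial Q_{b'}$. If $C_v$ meets no such cell, then all the cells it meets correspond to sites of $D$. In both cases, every edge of $\Lambda$ touching $C_v$ lies in some $\mathcal E_{b'}$ with $(b',k)\in D$. This proves $(\star)$.

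Let the next update be $(a',k)$. We need only consider the case where $\mathcal E_{a'}$ meets $\mathcal E_b$ for some bad $(b,k)\in D$. Then $\|a'-b\|\le2$, so $(a',k)\in D$. If $(a',k)$ is good, the chains agree on $\mathcal E_{a'}$ after the update. If it is bad, then $(\star)$ applies to every vertex of $Q_{a'}$. The update therefore sees the same boundary connections and the same variable in both chains, and gives the same result. This completes the induction.

The lemma follows from $(\star)$ at the end of round $0$, because the variables $\xi_x$ with $x\in Q_b$ and $(b,0)\in D$ are among those in $D^{[3]}$.
\end{proof}

For an animal $w$, let $U(w)$ be the union of the cells $\Delta_a$ with $(a,0)\in w^{[6]}$. If $U(w)\ne\emptyset$, then
\begin{equation}\label{size}
s(U(w))\le\kappa|w|,\qquad\text{where }\kappa=2(13L)^d.
\end{equation}
By Lemma \ref{local}, $C_x\subset U(W_{(a,0)})$ for $x\in\Delta_a$.

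\begin{Lemma}\label{decouple}
Let $w$ be an animal containing $i$.
\begin{enumerate}
\item[(i)] On $\{W_i=w\}$, if $D_{(a,0)}^{[3]}$ meets $w^{[3]}$, then $\Delta_a\subset U(w)$. Consequently, on this event, resampling any of the variables in $w^{[3]}$ a.s.\ leaves the colours outside $U(w)$ unchanged.
\item[(ii)] If $E$ depends only on the colours outside $U(w)$, then
\[
\Pp(W_i=w,\ E)\le\gamma^{|w|-1}\,\Pp_r^\Lambda(E).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Some $j\in D_{(a,0)}$ lies in $w^{[6]}$. If $j=(a,0)$, we are done. Otherwise, take a sequence from $(a,0)$ to $j$ as in the definition of $D_{(a,0)}$. Its penultimate term is bad and lies in $w^{[8]}$, so it belongs to $W_i=w$. The same then holds for all earlier terms, including $(a,0)$. The second statement follows from Lemma \ref{local}.

(ii) Let $X'$ be obtained from $X$ by resampling all the variables in $w^{[3]}$. By (i), the event on the left implies that $E$ holds for $X'$ and that all sites of $w\setminus\{i\}$ are bad for $X$. The latter event depends only on the variables of $X$ in $w^{[3]}$, and is therefore independent of $X'$.
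\end{proof}

\subsection*{Part 3. Proof of inequality (\ref{diffineq})}

For $m\ge1$, define
\[
\Sigma_m=\sum_{w:\,|w|\ge m}|w|\,\gamma^{|w|-1}\,\Pp_r(U(w)\piv).
\]
We shall prove three estimates involving these sums.

\medskip\noindent\textbf{The variance.}
We apply Theorem \ref{osss} to the indicator of $A$, as a function of $(X_i)$. By Lemma \ref{decouple}(i), resampling $X_i$ can change it only if $U(W_i)$ is pivotal. By Lemma \ref{decouple}(ii), this has probability at most
\begin{equation}\label{infl}
\sum_{w\ni i}\gamma^{|w|-1}\,\Pp_r^\Lambda(U(w)\piv).
\end{equation}

For $t\in\{1,\ldots,n\}$, consider the following algorithm. It finds the colours on $\partial B_t$. It then repeatedly finds the colour of any vertex of $B_n$ that is $G'$-adjacent to a vertex already known to be joined to $\partial B_t$ by a black path in $B_n$. To find a colour in $\Delta_a$, it queries the variables in $D_{(a,0)}^{[3]}$. This algorithm determines whether $A$ occurs.

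Let $E_t(U)$ be the event that some $y\in U^{[1]}$ lies on $\partial B_t$ or is joined to $\partial B_t$ by a black path in $B_n\setminus U$. It depends only on the colours outside $U$. If $X_i$ is queried, then by Lemma \ref{decouple}(i) the set $U(W_i)$ contains a vertex examined by the algorithm. Follow the path from this vertex to $\partial B_t$ after its last visit to $U(W_i)$; this shows that $E_t(U(W_i))$ occurs. Hence $X_i$ is queried with probability at most
\begin{equation}\label{rev}
\sum_{w\ni i}\gamma^{|w|-1}\,\Pp_r^\Lambda(E_t(U(w))).
\end{equation}

Insert (\ref{infl}) and (\ref{rev}) in Theorem \ref{osss}, and let $\Lambda\uparrow\Z^d$. Dominated convergence applies by (\ref{animals}), because $U(w)$ can be pivotal only if it meets $B_n$. In the limit,
\[
\frac1n\sum_{t=1}^n\Pp_r(E_t(U))\le\frac1n\sum_{y\in U^{[1]}}\sum_{t=1}^n\theta_{|\,\|y\|-t\,|}\le2\cdot3^d\,|U|\,\frac{S_n}{n}.
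\]
By (\ref{animals}) and (\ref{size}), the average of (\ref{rev}) over $t$ is thus at most $KS_n/n$, uniformly in $i$. The sum of (\ref{infl}) over $i$ tends to $\Sigma_1$. We conclude that
\begin{equation}\label{one}
\theta_n(1-\theta_n)\le K\,\frac{S_n}{n}\,\Sigma_1.
\end{equation}

\medskip\noindent\textbf{Large pivotal $p$-clusters.}
Let $x\in\Delta_a$, and suppose that $C_x$ is pivotal and $|C_x|>\kappa m$. Then $U(W_{(a,0)})$ is pivotal, and $|W_{(a,0)}|\ge m$ by (\ref{size}). Apply Lemma \ref{decouple}(ii), let $\Lambda\uparrow\Z^d$, and sum over $x$. This gives
\[
\sum_x\Pp_r(C_x\piv,\ |C_x|>\kappa m)\le L^d\,\Sigma_m.
\]
By (\ref{russo}), the $p$-clusters of size at most $\kappa m$ contribute at most $\kappa m\,\theta_n'$ to $J$. Therefore
\begin{equation}\label{two}
J\le\kappa m\,\theta_n'+L^d\,\Sigma_m\qquad\text{for all }m\ge1.
\end{equation}

\medskip\noindent\textbf{Bounding $\Sigma_m$ by $J$.}
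Apply Lemma \ref{surgery} with $\eps=1/\kappa$; this fixes $\delta$ and $M$. Let $r\in[\tilde r,\tilde r+\delta]$ and $n\ge2M$. By (\ref{size}),
\[
\Pp_r(U(w)\piv)\le Ke^{|w|}\sum_{z\in U(w)^{[K\kappa|w|]}}\pi(z).
\]
Fix $z$ and $l$. An animal of size $l$ for which $z$ appears in this sum must contain a site $(a,k)$ with $k\le6$ and $\|La-z\|\le K'l$. There are $O(l^d)$ such sites. Using (\ref{animals}), we find
\begin{equation}\label{three}
\Sigma_m\le K''J\sum_{l\ge m}l^{d+1}e^{l}e^{-3l}\le K_1e^{-m}J,
\end{equation}
where $K_1$ does not depend on $m$, $n$ or $r$.

\medskip
Finally, fix $m$ with $L^dK_1e^{-m}\le1/2$. Since $J<\infty$, (\ref{two}) and (\ref{three}) give $J\le2\kappa m\,\theta_n'$. By (\ref{three}) again, $\Sigma_1\le2K_1\kappa m\,\theta_n'$. As $\theta_n\le\theta_M\le1/8$, inequality (\ref{one}) now yields (\ref{diffineq}) for $n\ge2M$.

For $n<2M$ we have $\theta_n'\ge\pi(0)\ge\theta_n$ and $n/S_n\le2M$, so (\ref{diffineq}) holds after decreasing $c$. This proves Proposition \ref{diff}, and with it Theorem \ref{main}. \hfill$\Box$

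\section{Proofs of the remaining results}\label{rest}

In this section $G$ is the square lattice. Theorem \ref{main} applies to black clusters, and also to white $*$-clusters with $1-r$ in place of $r$. Since $\tilde r=r_c$, condition (\ref{crit}) fails at the critical point in both cases.

Let $H(m,n)$ be the event that a black path crosses $[-m,m]\times[-n,n]$ from left to right. By planar duality, it fails exactly when a white $*$-path crosses this rectangle from top to bottom.

\begin{Theorem}[\cite{KT}]\label{rsw}
There is an increasing homeomorphism $\Psi$ of $[0,1]$ with the following property. Consider any positively associated bond percolation invariant under the symmetries of $\Z^2$, and any $N\geq1$. If $[-N,N]\times[-3N,3N]$ is crossed from left to right with probability $x$, then $[-3N,3N]\times[-N,N]$ is crossed from left to right with probability at least $\Psi(x)$.
\end{Theorem}

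Applying this to the set of edges with two black endpoints, we get
\begin{equation}\label{rswineq}
\Pp_r(H(3N,N))\ge\Psi\big(\Pp_r(H(N,3N))\big).
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{duality}.}
Let $r<r_c$. If all white $*$-clusters are finite, then every box $B_N$ is surrounded by a black circuit. Such a circuit passes through a vertex $(k,0)$ with $k>N$, and has at least $k$ vertices. By Theorem \ref{main}(a), this has probability less than $1$ for large $N$. So white $*$-clusters percolate, and $1-r\ge r_c^*$. Hence $r_c+r_c^*\le1$.

For the converse, note that a path or $*$-path from $B_N$ to $\partial B_{3N}$ crosses, in the short direction, one of the four $2N\times6N$ rectangles that make up the annulus. Take $r=1-r_c^*$. Condition (\ref{crit}) fails for white $*$-paths, so $\Pp_r(H(3N,N))\le1-\eps_0/4$ for all $N\ge N_0$. By (\ref{rswineq}), there is $c>0$ with $\Pp_r(H(N,3N))\le1-c$ for all these $N$. The FKG inequality gives
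\[
\Pp_r(B_N\lra\partial B_{3N})\le1-c^4.
\]
If $\Theta(r)$ were positive, this probability would tend to $1$ by ergodicity. Thus $\Theta(1-r_c^*)=0$, and $r_c\ge1-r_c^*$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary \ref{phase} on the square lattice.}
We have just seen that $\Theta(r_c)=0$. At $r=r_c$, the failure of (\ref{crit}) gives $\Pp_r(H(N,3N))\ge\eps_0/4$ for $N\geq N_0$. By (\ref{rswineq}) and the FKG inequality, all four rectangles have long black crossings with probability at least $\Psi(\eps_0/4)^4$. These crossings block every white $*$-path from $B_N$ to $\partial B_{3N}$. By ergodicity, white $*$-clusters are a.s.\ finite.

The mean size of $\mathcal K$ is at least $\sum_{n\geq1}\theta_n$, which diverges at $r_c$ by Theorem \ref{main}(c). The same argument applies to white $*$-clusters. The exponential tails and the existence of the infinite clusters follow from Theorems \ref{main} and \ref{duality} and ergodicity.

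For $0<r<1$ the colouring has finite energy. Indeed, in finite volume, closing the edges at a vertex and giving that vertex a prescribed colour changes the weight of a configuration by a bounded factor. This map is boundedly many-to-one, and preserves all other colours. The resulting bound passes to infinite volume. By the theorem of Burton and Keane \cite{BK}, there is a.s.\ at most one infinite cluster of each colour.

Continuity follows by the argument of van den Berg and Keane \cite{vdBK}. The function $\Theta$ vanishes on $[0,r_c]$. It is right-continuous, as a decreasing limit of continuous nondecreasing functions. For left-continuity at $r>r_c$, give the $p$-clusters independent uniform labels, and call a $p$-cluster black at level $r$ if its label is less than $r$. Fix $r'\in(r_c,r)$. If the origin percolates at level $r$, then by uniqueness a finite black path joins it to the infinite cluster of level $r'$. The origin therefore percolates at some level below $r$. \hfill$\Box$

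\section{The DaC model on the triangular lattice $\mathbb T$}\label{triang}

\noindent\textbf{Proof of Theorem \ref{tri}.}
Since $\mathbb T$ is self-matching, the first paragraph of the proof of Theorem \ref{duality} shows that white vertices percolate whenever $r<r_c$. Hence $r_c\le1/2$.

It remains to show that $\Theta(1/2)=0$, for which we use Zhang's argument \cite[Section 11.3]{GrP}. Suppose that $\Theta(1/2)>0$. By colour symmetry, ergodicity and \cite{BK}, there is a.s.\ exactly one infinite cluster of each colour.

The maps $x\mapsto-x$ and $(x_1,x_2)\mapsto(x_2,x_1)$ preserve the model, and together they permute the four sides of $B_N$ transitively. Call an infinite path an \emph{arm} from a side if it starts on that side and has no other vertex in $B_N$. By the FKG inequality, a given side has no black arm with probability at most $\Pp_{1/2}(B_N\not\lra\infty)^{1/4}$. This is less than $1/4$ for large $N$, and the same bound holds for white arms.

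With positive probability, then, the left and right sides have black arms while the top and bottom sides have white arms. By uniqueness, the two black arms are joined by a black path and the two white arms by a white path. This contradicts planarity. \hfill$\Box$

\medskip
We have shown that $r_c=1/2$ and that neither colour percolates at $r_c$. The rest of the proof of Corollary \ref{phase} used only these two facts, Theorem \ref{main} and finite energy, so it applies to $\mathbb T$ as well.

\end{document}
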